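# Symmetrizable integer matrices up to the Hoffman limit, and Lehmer's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** McKee and Smyth classified the connected nonsymmetric symmetrizable integer matrices of spectral radius at most $2$. We extend the classification to spectral radius at most $\sqrt{2+\sqrt5}$, beyond which the spectral radii are dense. We also prove that such a matrix, of any spectral radius, has Mahler measure either $1$ or greater than $1.3247\ldots$, and that this constant is sharp. Lehmer's conjecture follows for all symmetrizable integer matrices. No computer search is used.

## 1. Introduction

A real matrix $A$ is *symmetrizable* if $S=D^{-1}AD$ is symmetric for some positive diagonal matrix $D$. Its *symmetrization* $S$ has entries $s_{ij}=\operatorname{sgn}(a_{ij})\sqrt{a_{ij}a_{ji}}$. We view $S$ as a weighted graph. Nonzero diagonal entries are *charges*, edges of weight $\pm1$ are *light*, and edges of weight $\pm\sqrt2$ are *heavy*.

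Two matrices are *equivalent* if, up to an overall sign, they are conjugate by a signed permutation matrix. Conjugation by a diagonal $\pm1$ matrix is *switching*.

Let $\rho(A)$ be the spectral radius. The *Mahler measure* $M(A)$ of an $n\times n$ symmetrizable matrix is that of $z^n\det((z+1/z)I-A)$. Thus each eigenvalue $\pm(t+1/t)$ with $t>1$ contributes a factor $t$. Put
$$\varphi=\tfrac{1+\sqrt5}2,\qquad \lambda=\varphi^{3/2}=\sqrt{2+\sqrt5}=2.0581\ldots,$$
and let $\theta=1.3247\ldots$ be the real root of $z^3-z-1$.

### Previous results

McKee and Smyth classified the integer matrices with $\rho\le2$ in the symmetric case [MS07]. Using work of Greaves [G], they then did so in the nonsymmetric symmetrizable case [MS20, Theorem 1].

Beyond $2$, the graphs with $\rho\le\lambda$ were found in [CDG, BN], and the uncharged signed graphs by Wang, Dong, Hou and Li [WDHL]. Limit points of spectral radii were determined for graphs by Hoffman [H] and Shearer [Sh], and for signed graphs by Belardo and Brunetti [BB].

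For symmetric integer matrices, [MS12] lists the connected ones with $2<\rho<2.019$ or $1<M<1.3$. It also proves Lehmer's bound: $M=1$ or $M\ge1.17628\ldots$. The same bound is known for Hermitian matrices over imaginary quadratic rings [T, GT] and for Coxeter groups [McM].

To my knowledge, for general nonsymmetric symmetrizable integer matrices neither a classification beyond $2$ nor Lehmer's bound was known.

### New results

Unless stated otherwise, the edges below have weight $+1$.

Let $F_{p,q}$ consist of paths on $p$ and $q$ vertices, joined end to end by an edge of weight $\sqrt2$.

A *head* is one of the following signed graphs with root $r$.

- $X_0$ has edges $ra,rb,ac$. To get $X_m$, attach a path of $m$ new vertices at $c$.
- $Y_0$ is $X_0$ with a new vertex $d$, where $s_{ad}=1$ and $s_{bd}=-1$. To get $Y_m$, attach a path of $m$ new vertices at $d$.
- $Z_1$ is $Y_0$ with a new vertex $e$ and the edge $ce$.
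- $Z_2$ is $Y_0$ with a new vertex $e$, where $s_{ce}=1$ and $s_{de}=-1$.
- $Z_3$ is $Z_2$ with a new vertex $f$ and the edge $ef$.
- $Z_4$ is $Z_2$ with a new vertex $g$ and the edge $dg$.
- $Z_5$ is $Z_4$ with a new vertex $f$ and the edges $ef,gf$.

Let $\omega=\omega_1\cdots\omega_\ell$ be a word in the letters $1,2$ that ends in $1$. Take a vertex $o$ and columns $V_1,\dots,V_\ell$, where $V_i=\{v_i\}$ if $\omega_i=1$ and $V_i=\{v_i,v_i'\}$ if $\omega_i=2$. Join $o$ to all of $V_1$ with weight $\sqrt2$. Join $v_i$ to all of $V_{i+1}$ with weight $1$, and $v_i'$ to all of $V_{i+1}$ with weight $-1$. Finally identify $v_\ell$ with the root of a head $H$. Call the result $L(\omega;H)$.

**Theorem 1.** *A connected nonsymmetric symmetrizable integer matrix has $2<\rho\le\sqrt{2+\sqrt5}$ if and only if its symmetrization is equivalent to one of the following:*

1. *$F_{2,q}$ with $q\ge4$, or $F_{3,3}$;*
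2. *$L(\omega;H)$, where $\omega$ ends in at least $k(H)$ consecutive $1$s.*

| $H$ | $X_0$ | $X_m\ (m\ge1)$ | $Y_m\ (m\ge0)$ | $Z_2,Z_4$ | $Z_1,Z_3,Z_5$ |
|---|---|---|---|---|---|
| $k(H)$ | $2$ | $m+3$ | $\max(3,m+2)$ | $4$ | $6$ |

Each listed graph is the symmetrization of exactly two integer matrices, which are transposes of each other. They arise by replacing each heavy edge by the pair of entries $1,2$, with the same orientation at $o$ if there are two heavy edges. Together with [MS20], Theorem 1 gives the full nonsymmetric classification for $[-\lambda,\lambda]$.

**Theorem 2.** *A connected nonsymmetric symmetrizable integer matrix has $M=1$ or $M>\theta$. The constant $\theta$ is best possible.*

Applying Theorem 2 or [MS12] to each connected component gives the following.

**Corollary.** *Every symmetrizable integer matrix has Mahler measure $1$ or at least Lehmer's number $1.17628\ldots$.*

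The last theorem shows why $\lambda$ is the natural endpoint of the classification.

**Theorem 3.** *Let $R$ be the set of spectral radii greater than $2$ of connected nonsymmetric symmetrizable integer matrices. Its infimum is $\theta^{1/2}+\theta^{-1/2}=2.0198\ldots$ and is not attained. Its set of limit points is*
$$\{\tau^{1/2}+\tau^{-1/2}:\ \tau<\varphi\text{ a Pisot number}\}\ \cup\ [\lambda,\infty).$$

In particular, both lists in [MS12] remain complete among connected symmetrizable matrices.

The ladders in $L(\omega;H)$ come from [MS07, MS20]. Replacing $o$ by two copies with light edges gives a signed graph with the same spectral radius. So the heads also occur inside the signed graphs of [WDHL], and the limit points in Theorem 3 also occur for signed graphs. Our proofs do not use those classifications. We do not classify *symmetric* charged matrices up to $\lambda$.

## 2. Local structure

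Call a real symmetric matrix *admissible* if the product of its entries along every closed walk is an integer. Charges count as loops, so a bipartite matrix has none. The symmetrization of an integer matrix is admissible, because conjugation by $D$ preserves these products.

Write $\langle u,v\rangle=(S^2)_{uv}$, and call $N(v)=\langle v,v\rangle$ the *norm* of $v$. If $S$ is admissible, then $s_{uv}^2$, $N(v)$ and $\langle u,v\rangle^2$ are integers. The characteristic polynomial also has integer coefficients, so the eigenvalues are totally real algebraic integers.

Put
$$\mu=\theta+1/\theta=2.0795\ldots,\qquad \nu=2.002.$$
None of $\pm\lambda,\mu,-\nu$ is a totally real algebraic integer, so none is an eigenvalue.

Call $S$ *small* if it is connected and admissible, has an irrational entry, has $\rho(S)>2$, and has its spectrum in $[-\lambda,\lambda]$ or in $[-\nu,\mu]$. The second interval is needed only for Theorem 2.

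If a connected admissible matrix has $2<\rho<\sqrt5$, then all its norms are at most $4$. It has no entry $\pm2$, since such an entry would form a whole component with $\rho=2$. An asymmetric pair $a_{ij}\ne a_{ji}$ must therefore have product $2$ or $3$. Hence **a connected nonsymmetric symmetrizable integer matrix with $\rho>2$ and spectrum in one of the two intervals has a small symmetrization.**

**Lemma 4.** *A small matrix has the following properties.*

- (O1) *All norms are at most $4$.*
- (O2) *If $N(u)=4$, then $\langle u,v\rangle=0$ for all $v\neq u$.*
- (O3) *If $u\ne v$ and $N(u)=N(v)=3$, then $|\langle u,v\rangle|\le1$.*

*Proof.* We have seen (O1). Since $\rho^2I-S^2$ is positive semidefinite,
$$\langle u,v\rangle^2\le(\rho^2-N(u))(\rho^2-N(v)).$$
The left side is an integer and $\rho^2<4.33$. This gives (O3), and (O2) when $N(v)\ge2$. It gives all of (O2) when $\rho\le\lambda$, because $(\lambda^2-4)(\lambda^2-1)<1$.

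It remains to treat $N(u)=4$, $N(v)=1$ for the second interval. Here $|s_{uu}|\le1$, $s_{vv}=0$ and $|s_{uv}|\le1$. The matrix
$$(2.08I-S)(\nu I+S)=4.16416\,I+0.078\,S-S^2$$
is positive semidefinite. Its diagonal entries at $u$ and $v$ have product less than $0.77$. If $\langle u,v\rangle\ne0$, the square of its $(u,v)$ entry is at least $0.922^2>0.85$, a contradiction. ∎

An *apex* is an uncharged, nonisolated vertex all of whose edges are heavy.

**Lemma 5.** *A small matrix has all entries in $\{0,\pm1,\pm\sqrt2\}$. Moreover, one of the following holds.*

- (A) *It has an apex.*
- (B) *Every end of a heavy edge has norm $3$ and is joined by a light edge to a vertex of norm at most $2$.*

*Proof.* We use only connectedness, admissibility, the irrational entry, (O1)–(O3), and $\rho>2$. If $S$ is not bipartite, all of these pass to its bipartite double $\left(\begin{smallmatrix}0&S\\S&0\end{smallmatrix}\right)$, and the conclusion passes back to $S$. (In (B) the light edge cannot come from a charge, because its ends have different norms.) So assume $S$ is bipartite. Then $\rho^2$ is the largest eigenvalue of the Gram matrix $(\langle u,v\rangle)$ of either side.

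Suppose $s_{uv}=\sqrt3$. As $\rho>2$, we may assume that $u$ has another neighbour $w$, with $s_{uw}=1$. By (O2), $\sqrt3s_{vy}+s_{wy}=0$ for all $y\ne u$. So every neighbour of $v$ or $w$ has norm $4$ and is adjacent only to $v$ and $w$. These neighbours form one side, with Gram matrix $4I$. This contradicts $\rho>2$.

The entries are therefore as claimed. By admissibility, **every cycle has an even number of heavy edges**. We call this *parity*.

Suppose there is no apex. The heavy edges then form a matching $u\leftrightarrow u^*$, and matched vertices have norm at least $3$. Let $u$ be matched and let $xu$ be light. By parity, the only possible common neighbour of $x$ and $u^*$ besides $u$ is $x^*$. So $\langle x,u^*\rangle\in\sqrt2\,\mathbb Z$, and (O2) and (O3) give:

- (i) if $x$ is matched, then $\langle x,u^*\rangle=0$, so $x^*u^*$ is a light edge;
- (ii) if $x$ is unmatched, then $\langle x,u^*\rangle=\pm\sqrt2$, so $N(u^*)=3$ and $N(x)\le2$.

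Let $K$ be the set of matched vertices having a matched light neighbour. If $K$ is empty, (ii) gives (B). Suppose $K$ is nonempty. By (i), it contains every matched neighbour of each of its vertices.

If $K$ contains all vertices, write $S=\sqrt2E+B$, with $B$ the light part. Then $E^2=I$, and $EB+BE=0$ by (i). Also $\rho(B)\le\sqrt{\|B\|_1\|B\|_\infty}\le2$. To improve this bound, note that $S^2=2I+B^2$, and that the light components are paths or cycles. By (O2), each vertex with two light edges gives a diagonal block $(2)$ of $B^2$. The two ends of a light path give a block with diagonal entries $1$ and off-diagonal entries of modulus at most $1$. Hence $\rho(B^2)\le2$ and $\rho(S)\le2$, a contradiction.

Otherwise some $u\in K$ has an unmatched neighbour $x$ and a matched light neighbour $v$. Then $N(u)=4$, and the only neighbours of $u^*$ are $u$ and $v^*$. By parity, $x$ is not adjacent to $v^*$. By (O2), a vertex $y\notin\{u,v^*\}$ is adjacent to $v$ if and only if it is adjacent to $x$. There is at most one such $y$, since $N(x)\le2$.

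- *There is no such $y$.* By (i), any third neighbour $x'$ of $v^*$ is unmatched. The preceding argument, applied to $(v^*,u^*,x')$ in place of $(u,v,x)$, shows that $x'$ is a leaf. So $\{u,v^*\}$ is a side, and its Gram matrix is diagonal.
- *$y$ is unmatched.* By (ii), $N(v^*)=3$ and $N(y)=2$. So $\{u,v^*,y\}$ is a side, with Gram matrix $(4)\oplus\left(\begin{smallmatrix}3&\pm\sqrt2\\\pm\sqrt2&2\end{smallmatrix}\right)$.
- *$y$ is matched.* By (i) and (ii), the neighbours of $y^*$ are exactly $y$ and $v^*$. So $\{u,v^*,y\}$ is a side, with Gram matrix $4I$.

In each case $\rho=2$, a contradiction. ∎

### The tail at an apex

A *chain* is either a single edge of weight $2$, or a path whose two end edges are heavy and whose other edges are light. Every chain has $\rho=2$. Indeed, with positive weights it has the positive eigenvector $(2^{-1/2},1,\dots,1,2^{-1/2})$.

Let $o$ be an apex of a small matrix. We define the *tail* $o=x_0,x_1,\dots,x_k=r$. If $o$ has two neighbours, put $k=0$. Otherwise let $x_1$ be its neighbour. Continue as long as the current vertex is uncharged, has exactly one new neighbour, and is joined to it by a light edge. Switch so that all edges at tail vertices are positive.

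The vertex $r$ has a neighbour outside the tail. Otherwise either $S$ is part of a chain, or $r$ is charged and, up to equivalence, $S$ has the positive eigenvector $(2^{-1/2},1,\dots,1)$ with eigenvalue $2$.

If $k\ge2$, then $\langle r,x_{k-2}\rangle\ne0$, so $N(r)\le3$. Together with (O1), this leaves three cases.

- (T1) $k\ge1$, and $r$ is charged and has one new neighbour, joined by a light edge.
- (T2) $k\ge1$, and $r$ is uncharged and has one new neighbour $a$, joined by a heavy edge.
- (T3) $r$ is uncharged and has two new neighbours $a,b$. Both edges are light if $k\ge1$, and heavy if $k=0$.

Say that the tail *splits* if (T3) holds and $s_{ay}=-s_{by}$ for all $y\ne r$. By (O2), it always splits when $k=0$.

**Lemma 6.** *If the tail splits, then $S$ is orthogonally similar to the direct sum of a chain and a small matrix $S'$. To obtain $S'$, delete the tail and replace $a,b$ by a single vertex $z$ with $s'_{zy}=\sqrt2s_{ay}$. The vertex $z$ is an apex of $S'$.*

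*Proof.* Write $\delta_v$ for the basis vector at $v$. The tail and $(\delta_a+\delta_b)/\sqrt2$ span an invariant subspace, on which $S$ is a chain. The complement is spanned by $z=(\delta_a-\delta_b)/\sqrt2$ and the remaining vertices. There $S$ has the stated entries, together with $s'_{zz}=2s_{aa}$.

The matrix $S'$ is connected. Each of its closed-walk products is a closed-walk product of $S$ times a power of $2$, so it is admissible. Since $2<\rho(S')<\sqrt5$, all its entries have modulus less than $2$. Hence $z$ is an apex and $S'$ is small. ∎

The same change of basis in each double column of $L(\omega;H)$ gives a direct sum of chains and
$$H_k:=L(1^k;H),$$
where $k$ is the number of final $1$s in $\omega$. Thus
$$\max(2,\rho(L(\omega;H)))=\max(2,\rho(H_k)).\tag{1}$$

## 3. Spectral radii of the listed matrices

Let $\xi=\tau^{1/2}+\tau^{-1/2}$ with $\tau>1$, and put $\eta=\xi^2-2=\tau+1/\tau$. For bipartite $S$, we have $\rho(S)<\xi$ exactly when $\xi I-S$ is positive definite. We test this by block Gaussian elimination. In Sections 3–5, *pivot* means $\xi$ times the usual pivot block.

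Divide the vertices into layers by distance from a starting vertex. Let $G_j$ be the block of $S$ from layer $j$ to layer $j+1$. The pivots are
$$P_0=\xi^2,\qquad P_{j+1}=\xi^2(I-G_j^{\mathsf T}P_j^{-1}G_j).$$
Given $P_j\succ0$, we have
$$P_{j+1}\succ0\iff P_j-G_jG_j^{\mathsf T}\succ0.\tag{2}$$
We call the entries of $G_jG_j^{\mathsf T}$ the *forward* norms and inner products of layer $j$. If all pivots are positive definite, increasing one of them can only increase the later ones.

Along a light path the recursion is $p\mapsto T(p)=\xi^2(1-1/p)$, as in [Sh]. Its fixed points are $p_-=1+1/\tau$ and $p_+=1+\tau$. For $p<p_+$, put
$$\kappa(p)=\frac{p_--p}{p_+-p}.$$
Then $\kappa$ is decreasing, $\kappa(0)=1/\tau$, and $\kappa(T(p))=\tau\kappa(p)$ for $0<p<p_+$. So, for $p<p_+$,
$$p,T(p),\dots,T^m(p)\text{ are all positive}\iff\tau^{m+1}\kappa(p)<1.\tag{3}$$
At $\xi=\lambda$ we have $\tau=p_-=\varphi$, $p_+=\varphi^2$ and $\eta=\sqrt5$.

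### The paths $F_{p,q}$

At $\xi=\lambda$, the pivots of $F_{2,q}$ are
$$\lambda^2,\ 2\varphi,\ \varphi,\ \varphi,\ \varphi,\dots\tag{4}$$
Hence $\rho(F_{2,q})<\lambda$. For $2<\xi<\lambda$, the third pivot is less than $\varphi<p_-$, so (3) shows that $\rho(F_{2,q})\to\lambda$.

At $\xi=\lambda$, the pivots of $F_{3,3}$ are approximately $4.236$, $3.236$, $2.927$, $1.342$, $1.079$, $0.309$. The last lies in $(0,1)$, so $\rho(F_{3,3})<\lambda<\rho(F_{3,4})$.

The graph $F_{2,3}$ is the affine diagram $\widetilde F_4$ and has $\rho=2$. The characteristic polynomials of $F_{2,4}$ and $F_{3,3}$ are $z^6-6z^4+8z^2-1$ and $z^6-6z^4+8z^2-2$. Both are negative at $z^2=4.1$.

So, among the $F_{p,q}$ with $2\le p\le q$, exactly those in Theorem 1 have $2<\rho\le\lambda$. All of them satisfy
$$\rho>\sqrt{4.1}>\theta^{1/2}+\theta^{-1/2}.\tag{5}$$

### The graphs $H_k$

Start at $o$. Then $P_1=\eta$ and $\kappa(P_1)=-\tau$. So the pivot at $r$ is
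$$P_k=p_+-\frac{p_+-p_-}{\tau^k+1},\tag{6}$$
which exceeds $2$ and increases strictly to $p_+$.

The pivot on $\{a,b\}$ is $\xi^2(I-J/P_k)\succ0$, where $J$ is the all-ones matrix. The next pivot is $\gamma$ on $\{c\}$, or $Q$ on $\{c,d\}$, where
$$\gamma=\gamma_k=\eta+1-\frac1{P_k-2},\qquad Q=\begin{pmatrix}\gamma&-1\\-1&\eta\end{pmatrix}.$$
As $k\to\infty$, $\gamma_k$ increases strictly to
$$\gamma_\infty=p_+-\frac1{\tau(\tau-1)}=\frac{\tau^3-\tau-1}{\tau(\tau-1)}.$$

For $X_m$ we apply (3) directly, and for $Y_m$ we apply it after eliminating $c$. For $Z_1,\dots,Z_5$, eliminating $e$ and (if present) $g$ leaves the following matrices on $c,d$ and (if present) $f$:
$$\begin{pmatrix}\gamma-1&-1\\-1&\eta\end{pmatrix},\quad
\begin{pmatrix}\gamma-1&0\\0&\eta-1\end{pmatrix},\quad
\begin{pmatrix}\gamma-1&0&-1\\0&\eta-1&1\\-1&1&\eta+1\end{pmatrix},$$
$$\begin{pmatrix}\gamma-1&0\\0&\eta-2\end{pmatrix},\quad
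\begin{pmatrix}\gamma-1&0&-1\\0&\eta-2&0\\-1&0&\eta\end{pmatrix}.$$
This gives the middle column below. The last column follows by substitution.

| $H$ | $\rho(H_k)<\xi$ if and only if | The condition at $\gamma=\gamma_\infty$ |
|---|---|---|
| $X_m$ | $\tau^{m+1}\kappa(\gamma)<1$ | $\tau^{m+2}(\tau^2-\tau-1)+1>0$ |
| $Y_m$ | $\gamma>0$ and $\tau^{m+1}\kappa(\eta-1/\gamma)<1$ | $\tau>\theta$ and $\tau^{m+2}(\tau^2-\tau-1)+\tau^2-1>0$ |
| $Z_2,Z_4$ | $\gamma>1$ | $\tau^3-\tau^2-1>0$ |
| $Z_1,Z_5$ | $\gamma>1+1/\eta$ | $\tau^5-\tau^4-\tau^2-1>0$ |
| $Z_3$ | $\gamma>1+\frac{\eta-1}{\eta^2-2}$ | $\tau^6-2\tau^5+\tau^4-\tau^2+\tau-1>0$ |

Let $\tau_H$ be the largest real root of the polynomial in the last column.

**Lemma 7.**

(a) *The sequence $\rho(H_k)$ is nonincreasing and converges to $\tau_H^{1/2}+\tau_H^{-1/2}$ without attaining it. Also $\tau_H\ge\theta=\tau_{X_0}$.*

(b) *We have $\rho(H_k)\le\lambda$ if and only if $k\ge k(H)$.*

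*Proof.* (a) Each condition in the middle column is open and is preserved when $\gamma$ increases. Each implies $\gamma>0$, and hence $\tau>\theta$. So $\rho(H_k)$ is nonincreasing and is at least $\theta^{1/2}+\theta^{-1/2}$.

A number $\xi$ exceeds the limit exactly when the condition in the last column holds. This identifies the limit. (For $Y_m$ the polynomial is negative at $\theta$, so its largest root exceeds $\theta$.) For $X_0$ the polynomial is $(\tau-1)(\tau^3-\tau-1)$.

At $\tau=\tau_H$, the value $\gamma_\infty$ gives equality in the last inequality of the middle column. Since $\gamma_k<\gamma_\infty$, that inequality is strictly reversed at $\gamma_k$ for each large $k$, and remains so for $\tau$ near $\tau_H$. So the limit is not attained.

(b) At $\xi=\lambda$, formula (6) gives
$$\gamma_k=\varphi-\frac{\varphi^3}{\varphi^{k+1}-1}.$$
For $k=1,\dots,6$ its values are approximately $-1$, $0.309$, $0.894$, $1.198$, $1.368$, $1.467$. The three thresholds for the heads $Z_i$ are $1$, $1.447\ldots$ and $1.412\ldots$. This settles those heads.

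For $X_m$ we have $1/\kappa(\gamma_k)=(\varphi^k+2)/\varphi^2$, so the condition is $\varphi^{m+3}<\varphi^k+2$. It holds exactly when $k\ge m+3$ or $(k,m)=(2,0)$.

For $Y_m$ we need $k\ge2$, and then $1/\kappa(\eta-1/\gamma_k)=\varphi^k-2/\varphi$. The condition $\varphi^{m+1}<\varphi^k-2/\varphi$ holds exactly when $k\ge\max(3,m+2)$. ∎

## 4. Proof of Theorem 1

By (1) and Section 3, it suffices to prove the following.

**Proposition 8.** *A small matrix with $\rho\le\lambda$ is equivalent to some $F_{p,q}$ with $2\le p\le q$, or to some $L(\omega;H)$.*

*Proof.* It suffices to treat bipartite $S$. Indeed, the double of a nonbipartite example would be a bipartite example with two disjoint heavy edges, and no graph in the conclusion has two such edges. Throughout, $\xi=\lambda$.

**Case (B) of Lemma 5.** A *light component* is a component of the graph of light edges. By parity, heavy edges join different light components.

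Take a heavy edge $uv$. Let $y$ be the light neighbour of $v$, and let $C$ be the light component of $u$. All edges at $y$ are light, so $uv$ is the only edge between $\{y,v\}$ and $C$. Eliminate in the subgraph induced on $\{y,v\}\cup C$, starting at $y$. The pivots begin as in (4). Since $\varphi<2$, condition (2) shows inductively that $C$ is a path starting at $u$.

This applies to every light component, so $S$ is a path or a cycle. If it has only one heavy edge, it is some $F_{p,q}$ with $p,q\ge2$.

Otherwise choose $uv$ so that the other end $u'$ of $C$ lies on a heavy edge $u'v'$. The pivot at $u'$ is $\varphi<2$, so $\{y,v\}\cup C\cup\{v'\}$ cannot induce a path. Hence $v'$ is adjacent to $y$. Thus $S$ is a cycle with two heavy edges, and the light component of $v$ has three vertices. By symmetry, so does $C$. After switching, the side $\{u,y,u'\}$ has Gram matrix
$$\begin{pmatrix}3&\sqrt2&\pm1\\\sqrt2&2&\sqrt2\\\pm1&\sqrt2&3\end{pmatrix}.$$
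Its largest eigenvalue is $3+\sqrt5$ or $4$. Both contradict $2<\rho\le\lambda$.

**Case (A).** We show, by induction on the number of vertices, that for any apex $o$ a switching of $S$ is some $L(\omega;H)$ with initial vertex $o$.

If the tail splits, Lemma 6 and induction give $S'=L(\omega';H)$ with initial vertex $z$. Then $S=L(1^k2\omega';H)$.

Suppose the tail does not split, so that $k\ge1$. Case (T1) does not occur, as $S$ has no charges. In case (T2), the pivot at $a$ is
$$\lambda^2(1-2/P_k)<\varphi^3(1-2/\varphi^2)=1.$$
So $a$ has no further neighbour and $S$ is a chain, which is impossible.

Thus (T3) holds. Apply (2) to the vector $(1,1)$ on $\{a,b\}$:
$$\sum_{y\ne r}(s_{ay}+s_{by})^2<2\lambda^2(1-2/P_k)<2.$$
By parity, $s_{ay}$ and $s_{by}$ have equal modulus whenever both are nonzero. Since the tail does not split, exactly one term of the sum is nonzero. It comes from a vertex $c$ joined to just one of $a,b$, say $a$, by a light edge.

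Every other vertex in the layer of $c$ is joined to both $a$ and $b$, with opposite weights. Since $\langle a,x_{k-1}\rangle\ne0$, we have $N(a)\le3$. So there is at most one such vertex $d$, and its edges to $a,b$ are light.

If there is no $d$, the pivot at $c$ is $\gamma_k<\varphi$. A scalar pivot at most $\varphi$ allows at most one forward edge, which is light, and the next pivot is again at most $\varphi$. So the head is some $X_m$.

If $d$ exists, switch to obtain $Y_0$. We may replace $Q$ by the larger matrix
$$Q^*=\begin{pmatrix}\varphi&-1\\-1&\sqrt5\end{pmatrix},\qquad (Q^*)^{-1}=\varphi^{-2}\begin{pmatrix}\sqrt5&1\\1&\varphi\end{pmatrix},$$
since all later pivots remain positive definite. Let $\alpha,\beta$ be the forward norms of $c,d$, and let $\iota$ be their forward inner product. By (2),
$$\alpha\le1,\qquad\beta\le2,\qquad(1+\iota)^2<(\varphi-\alpha)(\sqrt5-\beta).$$
Here $(1+\iota)^2=\langle c,d\rangle^2$ is an integer. So $\iota=-1$ whenever $\alpha,\beta\ge1$. Four cases remain, which we describe up to switching. Note that a scalar pivot less than $1$ allows no further vertices.

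- *$\alpha=0$.* Eliminating $c$ leaves the pivot $\sqrt5-1/\varphi=\varphi$ at $d$. Only a light path can follow, so the head is some $Y_m$.
- *$(\alpha,\beta)=(1,0)$.* We obtain $Z_1$. The pivot at $e$ is $1/\varphi$, so the graph ends.
- *$(\alpha,\beta)=(1,1)$.* We obtain $Z_2$, with pivot $2/\varphi<2$ at $e$. Either the graph ends, or one light edge $ef$ follows and gives $Z_3$. The pivot at $f$ is then $\varphi/2<1$.
- *$(\alpha,\beta)=(1,2)$.* We obtain $Z_4$, with pivot $\left(\begin{smallmatrix}2/\varphi&1\\1&\varphi\end{smallmatrix}\right)$ on $\{e,g\}$. Both forward norms are at most $1$. If either is $1$, the diagonal entries of the matrix in (2) have product less than $1$, which forces the forward inner product to be $1$. This gives $Z_5$, and the pivot at $f$ is $1/\varphi<1$. ∎

## 5. Proof of Theorem 3

The statement about the infimum follows from Theorem 1, (1), (5) and Lemma 7(a).

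The polynomials in Section 3 show that $\tau_{X_m}$ and $\tau_{Y_m}$ tend to $\varphi$ as $m\to\infty$. Also $\rho(F_{2,q})\to\lambda$. So below any fixed $\xi<\lambda$, only finitely many heads and finitely many $F_{p,q}$ contribute to $R$. By Lemma 7, the limit points below $\lambda$ are exactly the numbers $\tau_H^{1/2}+\tau_H^{-1/2}$.

Dufresnoy and Pisot [DP] proved that the Pisot numbers less than $\varphi$ are exactly the roots greater than $1$ of
$$z^n(z^2-z-1)+1,\qquad z^n(z^2-z-1)+z^2-1\qquad(n\ge2),$$
and of $z^6-2z^5+z^4-z^2+z-1$. These are the $\tau_H$ for $X_m$, $Y_m$ and $Z_3$. The polynomials for $Z_2$ and $Z_1$ divide those for $X_1$ and $X_3$ respectively, so the other heads give no further values.

Now let $\lambda<\xi<\xi'$. Shearer [Sh] constructs an infinite caterpillar (a ray with finitely many leaves at each vertex) whose initial segments $\Gamma_n$ have spectral radii less than $\xi$ and tending to $\xi$.

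Fix $n$, and eliminate $\Gamma_n$ towards its last ray vertex. Let $p(\xi)$ be the pivot there. Attaching a path of any length at this vertex gives a subgraph of a later segment, so (3) gives $p(\xi)\ge p_-(\xi)$. Pivots increase with $\xi$, while $p_-$ decreases. Hence $p(\xi')>p_-(\xi')$.

At $\xi'$, the pivots along the attached path therefore converge to $p_+(\xi')>2$. If we end a sufficiently long path with a heavy edge, all pivots remain positive. The resulting tree is the symmetrization of a nonsymmetric integer matrix, and its spectral radius lies in $[\rho(\Gamma_n),\xi')$. Thus $R$ is dense in $[\lambda,\infty)$. ∎

## 6. Proof of Theorem 2

**Proposition 9.** *No small matrix has its spectrum in $[-\nu,\mu]$.*

*Proof.* Let $S$ be a counterexample with the fewest vertices. It is not bipartite. Otherwise $2<\rho\le2.002$, whereas Proposition 8 and Section 3 give $\rho>2.019$.

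Both $\mu I-S$ and $\nu I+S$ are positive definite. In this proof, pivots are the usual, unscaled ones.

**Case (B).** Take a heavy edge $uv$, and let $x,y$ be the light neighbours of $u,v$ respectively. As in Section 4, $uv$ is the only edge between $\{y,v\}$ and the light component of $u$.

If $x$ and $y$ are both charged, these four vertices form all of $S$. Equal charges give $\rho\ge\rho\left(\begin{smallmatrix}1&1\\1&\sqrt2\end{smallmatrix}\right)>2.2$. Opposite charges give the characteristic polynomial $z^4-5z^2+3$, which has a root less than $-2.07$. Both are impossible.

So assume $y$ is uncharged. Let $x'$ be the second neighbour of $x$, if there is one. Ignoring charges, the pivots along the path $y,v,u,x,x'$ are approximately as follows.

| | $y$ | $v$ | $u$ | $x$ | $x'$ |
|---|---|---|---|---|---|
| $2.08I-S$ | 2.080 | 1.599 | 0.829 | 0.874 | 0.936 |
| $\nu I+S$ | 2.002 | 1.502 | 0.671 | 0.511 | 0.047 |

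A charge of either sign at $x$, and then at $x'$, would make a pivot negative. So both are uncharged. A further light neighbour of $x'$ would have pivot less than $\nu+1-20<0$ in $\nu I+S$.

Since $x$ is uncharged, the same argument applies with $u$ and $v$ exchanged. Thus every light component is an uncharged path on at most three vertices, and $S$ is a path or a cycle. In a cycle, every light component has exactly three vertices by (B), and the number of components is even by parity. So $S$ is bipartite, a contradiction.

**Case (A).** By minimality and Lemma 6, the tail does not split, so $k\ge1$. Write $\nu=\sigma+1/\sigma$ with $\sigma>1$. Then $\sigma<1.05$ and $\sigma-1/\sigma<0.09$.

By (6), $P_k/\xi<\sqrt\tau$. So, before any charge at $r$ is included, the pivots at $r$ in $\mu I-S$ and $\nu I+S$ are less than $\theta$ and $\sigma$ respectively. We use two identities that follow from $\theta^3=\theta+1$:
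$$(\mu+1)(\theta-1)=1,\qquad\left(\mu+\tfrac32\right)\left(\theta-\tfrac1\theta-\tfrac12\right)=\tfrac14.\tag{7}$$

In case (T1), if $r$ has charge $+1$, the next pivot of $\mu I-S$ is less than $\mu+1-1/(\theta-1)=0$. If $r$ has charge $-1$, the next pivot of $\nu I+S$ is less than $\nu+1-20<0$. So (T1) is impossible.

Put $w=\delta_a$ in case (T2), and $w=(\delta_a+\delta_b)/\sqrt2$ in case (T3). Then $w$ is a unit vector joined to the tail only at $r$, with weight $\sqrt2$. Let $\alpha=w^{\mathsf T}Sw$.

Both $\alpha$ and $\|Sw\|^2$ lie in $\frac12\mathbb Z$. In case (T3) this holds because $s_{ab}$ and $\langle a,b\rangle$ are integers, as one sees by closing walks through $r$.

The two pivots at $w$ are less than $\theta-1/\theta-\alpha$ and $0.09+\alpha$ respectively. As $\theta-1/\theta<0.57$, we get $\alpha\in\{0,\frac12\}$.

Suppose $\alpha=\frac12$. Then (T3) holds, and exactly one of $a,b$ is charged. The vector $z=(\delta_a-\delta_b)/\sqrt2$ is not joined to the tail, and
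$$z^{\mathsf T}Sw=\pm\tfrac12,\qquad z^{\mathsf T}Sz=s_{aa}+s_{bb}-\alpha\ge-\tfrac32.$$
By (7), the pivot of $\mu I-S$ at $z$ is less than
$$\mu+\tfrac32-\frac{1/4}{\theta-1/\theta-1/2}=0,$$
a contradiction.

So $\alpha=0$, and $h=Sw-\sqrt2\,\delta_r$ is orthogonal to $w$ and to the tail. If $h=0$, then either $S$ is a chain or the tail splits, and both are excluded. Hence $\|h\|^2=\|Sw\|^2-2\ge\frac12$.

The unit vector $h/\|h\|$ is joined to $w$ with weight $\|h\|$ and is not joined to the tail. Its pivot in $\nu I+S$ is less than $\nu+\mu-0.5/0.09<0$. This is the final contradiction. ∎

*Proof of Theorem 2.* Suppose $1<M(A)\le\theta$. Then $2<\rho(A)\le\mu$.

If $\rho(A)\le\lambda$, Theorem 1 shows that $A$ is bipartite, so $\rho$ and $-\rho$ are both eigenvalues. Write $\rho=\tau^{1/2}+\tau^{-1/2}$ with $\tau>1$. Theorem 3 gives $M(A)\ge\tau>\theta$, a contradiction.

Otherwise, after replacing $A$ by $-A$ if necessary, the largest eigenvalue exceeds $\lambda$. It contributes more than $\sqrt\varphi$ to $M(A)$. Any eigenvalue $-(t+1/t)$ with $t>1$ then satisfies $t<\theta/\sqrt\varphi<1.042$, so $t+1/t<\nu$. The spectrum therefore lies in $[-\nu,\mu]$, contradicting Proposition 9.

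For sharpness, take $L(1^k;X_0)$, and write its spectral radius as $\tau_k^{1/2}+\tau_k^{-1/2}$ with $\tau_k>1$. Deleting $r$ leaves a matrix with $\rho\le2$. By interlacing, exactly one eigenvalue exceeds $2$, and exactly one is less than $-2$. The Mahler measure is therefore $\tau_k$, which tends to $\theta$ by Lemma 7(a). ∎
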